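\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\La}{\Lambda}

\begin{document}
\title{Finite-size scaling and Fisher zeros at the Kosterlitz--Thouless point of the domain wall six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The six-vertex model on an $N\times N$ grid with domain wall boundary conditions has a phase transition of infinite order at $\Delta=-1$. We find the double scaling limit of the partition function at this transition. The limit is a Fredholm determinant of Tracy--Widom form, and we determine both of its tails. We obtain asymptotics which hold uniformly from the critical line into the antiferroelectric phase. We also locate the complex zeros of the partition function near the critical point. They lie in a cusp with exponent $3/2$, and after rescaling they converge to the zeros of the limiting determinant. For the polynomial which counts alternating sign matrices by their negative entries, the zero nearest to $x=4$ is at distance $\sim\pi^4/\log^2N$ and has imaginary part of exact order $\log^{-3}N$.
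\end{abstract}
\tableofcontents

\section{Introduction}

Consider the six-vertex model on the $N\times N$ square grid with domain wall boundary conditions \cite{Ko}. Each edge carries an arrow, and two of the four arrows at each vertex point inwards. The external arrows enter the grid at the top and bottom and leave it on the left and right. The partition function is
\[
Z_N=\sum a^{n_a}b^{n_b}c^{n_c},
\]
where $n_a,n_b,n_c$ count the vertices of the three types (up to reversal of all arrows), type $c$ being the one with opposite horizontal arrows. We write
\begin{equation}\label{weights}
a=\sinh(\gamma-t),\quad b=\sinh(\gamma+t),\quad c=\sinh2\gamma,\qquad
\Delta=\frac{a^2+b^2-c^2}{2ab}=-\cosh2\gamma,
\end{equation}
and
\[
\La=\frac{\pi^2}{\gamma},\qquad q=e^{-\La/2},\qquad \theta=\frac{\pi t}{2\gamma},\qquad \omega=\theta+\frac\pi2 .
\]
We allow complex $\gamma$, but $\theta$ is always real with $|\theta|\le\theta_0<\pi/2$. All estimates and limits below are uniform in such $\theta$. Positive $\gamma$ gives the antiferroelectric phase $\Delta<-1$. Up to a common factor in the weights, imaginary $\gamma$ with $0<|\gamma|<\pi/2$ gives the disordered phase $|\Delta|<1$, and $\gamma\to0$ gives the critical line $\Delta=-1$.

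For \emph{fixed} weights, the large $N$ behaviour of $Z_N$ is known. Following the work of Zinn-Justin \cite{ZJ}, it was proved that
\begin{equation}\label{known}
Z_N\sim CF^{N^2}\times\begin{cases}N^{\kappa},&|\Delta|<1\quad\text{(Bleher and Fokin \cite{BF})},\\
N^{1/12},&\Delta=-1\quad\text{(Bleher and Bothner \cite{BB}, see also \cite{BKZ})},\\
\vartheta_4(N\omega),&\Delta<-1\quad\text{(Bleher and Liechty \cite{BL})},\end{cases}
\end{equation}
with $C,F,\kappa$ depending on the weights. The Jacobi theta functions have nome $q$, and in the last case
\begin{equation}\label{F}
F=\frac{\pi ab\,\vartheta_1'(0)}{2\gamma\,\vartheta_1(\omega)}.
\end{equation}
The free energy is infinitely differentiable but not analytic at $\Delta=-1$ \cite{ZJ,BB}. This is the Kosterlitz--Thouless transition of the model. With periodic boundary conditions it was found by Lieb \cite{Li}, and the correlation length diverges like $q^{-1}$ \cite{Ba}.

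The results \eqref{known} leave open two basic questions about the transition. The first is how the power of $N$ turns into a theta function when $\Delta\to-1$ and $N\to\infty$ together. Finite-size scaling at this point was studied numerically by Keesman and Lamers \cite{KL}. (The double scaling limit in \cite{BB2} is a different one, taken along the line $\Delta=1$.) The second question is how the complex zeros of $Z_N$, the Fisher zeros \cite{Fi}, approach the critical point. For Kosterlitz--Thouless transitions in spin models, scaling arguments and numerics \cite{De,HK} predict that they approach along a cusp with exponent $3/2$, and that the nearest zero is at distance of order $\log^{-2}N$ and has imaginary part of order $\log^{-3}N$. We are not aware of a proof of this picture in any lattice model. In this paper we answer both questions for $Z_N$.

\medskip
The Izergin--Korepin formula \cite{Iz} (see also \cite[Section 1.2]{BL}) reads, in our variables,
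\begin{equation}\label{IK}
Z_N=\Big(\frac{\pi ab}{\gamma}\Big)^{N^2}\frac{H_N(\La)}{G_N},\qquad
H_N(\La)=\det\Big[\big(\tfrac12\partial_\theta\big)^{j+k}\varphi_\La\Big]_{j,k=0}^{N-1},\qquad G_N=\prod_{j=0}^{N-1}j!^2,
\end{equation}
where
\[
\varphi_\La=\frac\pi\La\Big(\coth\frac{\pi(\pi-2\theta)}{\La}+\coth\frac{\pi(\pi+2\theta)}{\La}\Big).
\]
The function $H_N$ is even and is analytic off the segment $[-2\pi i,2\pi i]$, including at $\La=\infty$. With $w(y)=e^{2\theta y-\pi|y|}$ and $h=2\pi/\La$,
\[
\varphi_\La=h\sum_{y\in h\Z}w(y)\quad(\La>0),\qquad \varphi_\infty=\int_\R w(y)\,dy .
\]
Thus $H_N(\La)$ and $H_N(\infty)$ are the Hankel determinants of the same weight on the lattice $h\Z$ and on the line. Apart from the elementary factor in \eqref{IK}, the dependence of $Z_N$ on $\gamma$ is contained in
\[
R_N(\La)=\frac{H_N(\La)}{H_N(\infty)}.
\]

For $\theta=0$, $w$ is the Freud weight on the border between weak and strong confinement, which was studied by Claeys, Krasovsky and Minakov \cite{CKM}. By \cite[Proposition 1.1 and Theorem 1.9]{CKM}, the logarithm of the $N\times N$ Hankel determinant of $e^{-N|x|}$ equals
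\[
\Big(\log\frac\pi2-\frac32\Big)N^2+N\log2\pi-\frac1{12}\log N+\zeta'(-1)+\frac1{12}\log2+o(1).
\]
After rescaling, and by the expansion of the Barnes $G$-function, this says that
\begin{equation}\label{CKM}
\frac{H_N(\infty)}{G_N}=2^{-N^2}(2N)^{1/12}e^{-\zeta'(-1)}(1+o(1)),\qquad\theta=0 .
\end{equation}
The same paper shows that the eigenvalue spacing near the origin is, in our units, $\pi/\log N$. The lattice should start to matter when $h$ reaches this size. This suggests the scaling variables
\begin{equation}\label{scaling}
\xi=\La-2\log(2N\cos\theta),\qquad s=2e^{-\xi/2}=4Nq\cos\theta .
\end{equation}
Up to a constant factor, $s$ is the size of the grid divided by the correlation length. We begin with bounds which locate the transition.

\begin{proposition}\label{prop:bounds}
There exist $C,\xi_0>0$ such that the following holds for all $N\ge1$.
\begin{itemize}
\item[(a)] If $|\Im\La|>2\pi$, then $R_N(\La)\ne0$.
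\item[(b)] If $|\Im\La|\ge20$, then $|R_N(\La)-1|\le\exp\big(C|\Im\La|^{-2}\log2N\big)-1$.
\item[(c)] If $\Re\xi\ge\xi_0$, then $|R_N(\La)-1|\le C/\Re\xi\le1/2$.
\end{itemize}
Moreover, for each $M>0$ the functions $R_N$ with $N$ sufficiently large are uniformly bounded on $\Re\xi\ge-M$.
\end{proposition}

By (b), $R_N\to1$ on the disordered side as long as $\Delta+1=o(1/\log N)$. The transition takes place on the antiferroelectric side, for bounded $\xi$. This is a window of width of order $\log^{-3}N$ around $\Delta=-1-\pi^4/(2\log^2N)$. To describe it, let
\[
\chi(u)=\frac1\pi\int_0^\infty\sin(\pi v)\Big(\frac ev\Big)^{2v}e^{-uv}\,dv,
\]
and let $K_\xi$ be the operator on $L^2(0,\infty)$ with kernel $\chi(\xi+u+u')$. In other words,
\begin{equation}\label{K}
K_\xi=\int_0^\infty m_\xi(v)\,e_v\otimes e_v\,dv,\qquad m_\xi(v)=\frac{\sin\pi v}{\pi}\Big(\frac ev\Big)^{2v}e^{-\xi v},\qquad e_v(u)=e^{-vu}.
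\end{equation}
Since $\|e_v\|^2=1/(2v)$, this integral converges in trace norm, and
\[
\Phi(\xi)=\det(I-K_\xi^2)
\]
is an entire function.

\begin{theorem}\label{thm:limit}
With the scaling \eqref{scaling}, $R_N(\La)\to\Phi(\xi)$ as $N\to\infty$, uniformly for $\xi$ in compact subsets of $\mathbb C$.
\end{theorem}

\begin{remark}
A rotation of the contour gives $\chi(u)=\frac1\pi\int_0^\infty\cos(2y\log y-2y+uy)\,dy$. So $\Phi$ is built like the Tracy--Widom distribution \cite{TW}, with $2y\log y-2y$ in place of $y^3/3$. The Tracy--Widom laws themselves appear when a lattice constraint becomes active at a smooth maximum of the eigenvalue density \cite{Lie,BaL}. Here it becomes active at a logarithmic singularity.
\end{remark}

The function $\Phi$ has a second representation, suited to $\xi\to-\infty$. Let
\[
g_1(x)=\frac1{\pi^2+x^2},\qquad g_2(x)=\frac1{4\pi\cosh(x/2)},
\]
and for $\Re s>0$ define
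\begin{equation}\label{D}
\D(s)=\sum_{n=0}^\infty\frac{(-1)^n}{n!^2}\int_{\R^{2n}}\det\big[g_1(x_j-x_k')\big]_{1}^n\det\big[g_2(x_j-x_k')\big]_{1}^n\prod_{j=1}^ne^{-s\cosh x_j-s\cosh x_j'}\,dx_j\,dx_j'.
\end{equation}

\begin{theorem}\label{thm:tails}
For real $\xi$ and $s=2e^{-\xi/2}$, we have
\begin{equation}\label{dual}
\Phi(\xi)=\exp\Big(-e^{-\xi}+\frac{\xi}{24}+\zeta'(-1)\Big)\,\D(s)>0 .
\end{equation}
The tails of $\Phi$ are
\begin{align}
\Phi(\xi)&=1-\frac1{6\xi^2}+O\Big(\frac{\log\xi}{\xi^3}\Big),&&\xi\to+\infty,\label{right}\\
\log\Phi(\xi)&=-e^{-\xi}+\frac\xi{24}+\zeta'(-1)-\frac{e^{-2s}}{2\pi^2s}\big(1+O(s^{-1})\big),&&\xi\to-\infty.\label{left}
\end{align}
\end{theorem}

The next result joins the last two lines of \eqref{known}. We write $\eta=e^{-\La/24}\prod_{j\ge1}(1-e^{-j\La})$ for the Dedekind function.

\begin{theorem}\label{thm:uniform}
Let $\gamma_0>0$, and let $F$ and $s$ be given by \eqref{F} and \eqref{scaling}. As $N\to\infty$, uniformly for $0<\gamma\le\gamma_0$,
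\[
Z_N=F^{N^2}\,\frac{e^{\gamma/3}\vartheta_4(N\omega)}{\eta}\,\D(s)\,(1+o(1)).
\]
If $s$ stays bounded away from $0$, the error is $O(\log^{-2}N)$.
\end{theorem}

\begin{remark}
For fixed $\gamma$ we have $s\to\infty$ and $\D(s)\to1$. As $s\to0$, Theorem \ref{thm:tails} gives $\D(s)\sim e^{-\zeta'(-1)}(s/2)^{1/12}$. Since $\eta\sim q^{1/12}$, this produces the critical power $N^{1/12}$.
\end{remark}

We turn to the zeros. For small $\gamma\neq0$, the zeros of $Z_N$ are those of $H_N(\La)$, and by evenness we may take $\Re\La\ge0$.

\begin{theorem}\label{thm:zeros}
\textup{(a)} There exist $\La_1,\delta>0$ such that, for every $N$, each zero of $H_N$ with $\Re\La\ge0$ and $|\La|\ge\La_1$ satisfies
\[
\delta\le|\Im\La|\le2\pi,\qquad\Re\La\le2\log2N+\xi_0 .
\]
\textup{(b)} In the variable $\xi$, the zeros of $H_N$ converge locally, with multiplicities, to the zeros of $\Phi$.

\noindent\textup{(c)} All zeros of $\Phi$ satisfy $0<|\Im\xi|\le2\pi$ and $\Re\xi\le\xi_0$. There are infinitely many of them. They include simple zeros $\xi_j=-2\log(s_j/2)$ with
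\begin{equation}\label{sj}
s_j=i\pi\big(j-\tfrac14\big)-\tfrac12\log(2\pi^3j)+o(1),\qquad j\to+\infty .
\end{equation}
\end{theorem}

Let $A_N(x)$ be the sum of $x^{k}$ over all $N\times N$ alternating sign matrices, where $k$ is the number of entries $-1$. For $\theta=0$ one has $Z_N=a^{N^2-N}c^NA_N(x)$ with $x=4\cosh^2\gamma$, see \cite{Ku}. The critical point is $x=4$. Let $\mathcal Z$ be the set of zeros of $\Phi$ with the largest real part. By Theorem \ref{thm:zeros}(c), it is finite and nonempty and contains no real point.

\begin{corollary}\label{cor:ASM}
There exist a disc $U$ centred at $4$ and $\delta'>0$ such that, for every $N$, each zero $x\in U$ of $A_N$ satisfies $\Re x>4$ and
\[
\delta'(\Re x-4)^{3/2}\le|\Im x|\le(\Re x-4)^{3/2}.
\]
If $x_N$ is a zero of $A_N$ nearest to $4$, then for some $\xi^{(N)}\in\mathcal Z$,
\[
x_N=4+\frac{\pi^4}{\log^2 2N}-\frac{\pi^4\xi^{(N)}+o(1)}{\log^32N},\qquad N\to\infty .
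\]
\end{corollary}

\medskip
The plan of the proof comes from \cite{CKM}. There, a gap probability is written as a limit of a ratio of two Hankel determinants, with the Freud determinant in the denominator. The numerator is expanded uniformly, from a macroscopic gap down to a microscopic one. This gives the tail of the limit and ties its constant to that of the Freud determinant. We apply the same scheme to $R_N$. The role of the gap is played by the interval around the origin on which the lattice is completely filled. The uniform expansion of the numerator is the following.

\begin{proposition}\label{prop:Hankel}
For $\Re\La>0$, define $\D_N(\La)$ by
\begin{equation}\label{exact}
\frac{H_N(\La)}{G_N}=\Big(\frac{\vartheta_1'(0)}{2\vartheta_1(\omega)}\Big)^{N^2}\frac{e^{\gamma/3}\vartheta_4(N\omega)}{\eta}\,\D_N(\La).
\end{equation}
\textup{(a)} Let $s_0,\La_0>0$. As $N\to\infty$, $\D_N(\La)=\D(s)+O(\log^{-2}N)$ uniformly for real $\La\ge\La_0$ with $s\ge s_0$. Also, $\D(s)>0$ for $s>0$.

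\noindent\textup{(b)} Let $0<\varepsilon<\pi$. There exist $C,c_1,\La_2>0$ such that $|\D_N(\La)-1|\le Ce^{-c_1|s|}$ whenever $\Re\La\ge\La_2$, $|\Im\La|\le\pi-\varepsilon$ and $|s|\ge1$.
\end{proposition}

The factor in front of $\D_N$ in \eqref{exact} is analytic and has no zeros, by the product formulas for the theta functions. In \cite{CKM} the uniform expansion comes from a Riemann--Hilbert analysis. Here it comes from an exact formula for $\D_N$, analogous to the Borodin--Okounkov formula for Toeplitz determinants \cite{BO}. Other Fredholm determinant representations of $Z_N$ were found by Slavnov \cite{Sl} and by Colomo and Pronko \cite{CP}. The latter involves the Meixner--Pollaczek polynomials, which we also use.

In Section \ref{sec:bounds} we prove Proposition \ref{prop:bounds}, and in Section \ref{sec:conv} we find the limit of $R_N$ for $\theta=0$. Sections \ref{sec:main} and \ref{sec:zeros} derive the theorems from these results and Proposition \ref{prop:Hankel}, which is proved in Section \ref{sec:Hankel}. Apart from \eqref{IK}, \eqref{CKM} and classical facts, the proofs are self-contained. In particular, they do not use \eqref{known}.

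We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and we use the standard bounds \cite{Si}
\begin{equation}\label{detbounds}
|\det(I+X)-1|\le e^{\|X\|_1}-1,\qquad|\det(I+X)-\det(I+Y)|\le\|X-Y\|_1e^{1+\|X\|_1+\|Y\|_1}.
\end{equation}
For Hilbert--Schmidt kernels $X,Y$ we have the expansion
\begin{equation}\label{CB}
\det(I-XY)=\sum_{n\ge0}\frac{(-1)^n}{n!^2}\int\det[X(x_k',x_j)]_1^n\det[Y(x_j,x_k')]_1^n\,d^nx\,d^nx' .
\end{equation}
The series \eqref{D} is of this form. Suppose that, in a series like \eqref{D}, both kernels are bounded by $M$ and both weights have $L^1$ norm at most $\mu$. Then Hadamard's inequality bounds the sum of the terms with $n\ge1$ by
\begin{equation}\label{Had}
\sum_{n\ge1}\frac{n^n}{n!^2}(M\mu)^{2n}\le\exp(eM^2\mu^2)-1 .
\end{equation}

\section{Comparison with the critical weight. Proof of Proposition \ref{prop:bounds}}\label{sec:bounds}

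Let $P_n$ be the orthonormal polynomials for $w$ on $\R$, and put $\Sigma_N(z)=\sum_{n<N}|P_n(z)|^2$. We factor the weight as
\[
w(y)=\sigma(y)\rho(y)e^{2\theta y},\qquad\rho(y)=\frac1{2\cosh\pi y},\qquad\sigma(y)=1+e^{-2\pi|y|}.
\]
The orthonormal polynomials $p_n$ for $\rho(y)e^{2\theta y}$ are Meixner--Pollaczek polynomials \cite[Section 9.7]{KLS}, with generating function
\begin{equation}\label{gen}
\sum_{n\ge0}p_n(y)z^n=\sqrt{2\cos\theta}\,(1-e^{i\omega}z)^{-\frac12+iy}(1-e^{-i\omega}z)^{-\frac12-iy}.
\end{equation}

\begin{lemma}\label{lem:Sigma}
We have $\Sigma_N(y)\le Ce^{8|y|}\log2N$ for $y\in\R$, and
\[
\Sigma_N(\pm iv)\le\begin{cases}C\,\dfrac{(2N)^{2v}-1}{v},&0<v\le1,\\[2mm] v\,(2e+4eN/v)^{2v},&v\ge1 .\end{cases}
\]
\end{lemma}

\begin{proof}
The quantity $\Sigma_N(z)$ is the maximum of $|p(z)|^2/\int|p|^2w$ over polynomials of degree less than $N$. Since $\sigma\ge1$, it is at most $\sum_{n<N}|p_n(z)|^2$.

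Let $|\Im y|\le1$. The points $e^{\pm i\omega}$ are at distance $2\cos\theta$ from each other. So for $|z|<1$, the $z$-derivative of \eqref{gen} is bounded by $Ce^{4|\Re y|}d(z)^{-3/2-|\Im y|}$, where $d(z)$ is the distance to the nearer of these points. Cauchy's formula for this derivative on $|z|=n/(n+1)$ gives
\[
|p_n(y)|\le Ce^{4|\Re y|}(n+1)^{|\Im y|-1/2}.
\]
Summing the squares yields the first two bounds.

For $y=iv$ with $v\ge1$, put $\mu=v-\frac12\ge v/2$. The absolute values of the Taylor coefficients of $(1-z)^\mu$ add up to at most $2^{\lceil\mu\rceil}$. The coefficients of $(1-z)^{-\mu-1}$ increase with $n$, and they satisfy
\[
\log\binom{n+\mu}{n}\le\int_0^n\log\Big(1+\frac\mu x\Big)dx\le\mu+\mu\log\Big(1+\frac n\mu\Big).
\]
Hence $\sum_{n<N}|p_n(iv)|^2\le4^{v+1}N\big(e(1+2N/v)\big)^{2v-1}$. This implies the last bound, because $N/(1+2N/v)\le v/2$.
\end{proof}

We now write $R_N$ as a determinant of the form $\det(I+E)$. For analytic weights, a representation of this kind for the ratio of a discrete and a continuous Hankel determinant is due to Baik and Liu \cite{BaL}. We start from
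\[
\frac\pi\La\coth\frac{\pi\mu}{\La}-\frac1\mu=\sum_{j\ge1}\frac{2\mu}{\mu^2+j^2\La^2},\qquad\mu=\pi\pm2\theta\in(0,2\pi).
\]
By termwise integration, the right side equals $\int_0^\infty\frac{2\sin\mu v}{e^{\La v}-1}dv$ if $\Re\La>0$. If $|\Im\La|>2\pi$, it equals $-\int_0^\infty\frac{2\sinh\mu y}{e^{\La'y}-1}dy$, where $\La'=\pm i\La$ is chosen so that $\Re\La'=|\Im\La|$. Adding the two values of $\mu$, we obtain
\begin{align}
\varphi_\La&=\varphi_\infty+\int_\R\nu(v)\,dv,\qquad\nu(v)=\frac{2e^{2i\theta v}\sin\pi|v|}{e^{\La|v|}-1},&&\Re\La>0,\label{AP}\\
\varphi_\La&=\int_\R w(y)\big(1-r(y)\big)dy,\qquad r(y)=\frac{e^{2\pi|y|}-1}{e^{\La'|y|}-1},&&|\Im\La|>2\pi.\label{line}
\end{align}
Both formulas can be differentiated in $\theta$ under the integral sign.

By \eqref{line}, $H_N(\La)$ is the Hankel determinant of the complex weight $w(1-r)$. Since $|r|<1$, the moment matrix has positive definite Hermitian part. This proves (a). In the basis $P_n$ we have $R_N=\det\big(\delta_{jk}-\int P_jP_k\,rw\big)$. For $|\Im\La|\ge20$, the subtracted matrix has trace norm at most
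\[
\int_\R\Sigma_N|r|w\,dy\le C\log2N\int_0^\infty\frac{ye^{15y}\,dy}{e^{|\Im\La|y}-1}\le\frac{C'\log2N}{|\Im\La|^2}.
\]
Now (b) follows from \eqref{detbounds}.

In the same way, \eqref{AP} gives
\begin{equation}\label{E}
R_N=\det(I+E),\qquad E_{jk}=\int_\R P_j(iv)P_k(iv)\nu(v)\,dv,\qquad\|E\|_1\le\int_\R\Sigma_N(iv)|\nu(v)|\,dv .
\end{equation}
Put $L=2\log2N$ and assume $\Re\La\ge5$, so that $2e|q|\le\frac12$. We have $1-e^{-Lv}\le\max(1,L/\Re\La)(1-e^{-v\Re\La})$ for $v>0$. Therefore Lemma \ref{lem:Sigma} gives
\begin{equation}\label{major}
\Sigma_N(iv)|\nu(v)|\le\begin{cases}C\max(1,L/\Re\La)\,e^{-(\Re\La-L)|v|},&|v|\le1,\\[1mm]4|v|\big(2e|q|+4eN|q|/|v|\big)^{2|v|},&|v|\ge1.\end{cases}
\end{equation}
Here $\Re\La-L=\Re\xi+2\log\cos\theta$ and $|q|\le N|q|=e^{-\Re\xi/2}/(2\cos\theta)$. For large $\Re\xi$, the two ranges contribute $O(1/\Re\xi)$ and $O(e^{-\Re\xi})$ to $\|E\|_1$. This proves (c). For $\Re\xi\ge-M$ and large $N$, the right side of \eqref{major} is bounded by an integrable function independent of $N$ and $\xi$. This proves the last statement. \qed

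\section{Convergence of kernels and determinants for $\theta=0$}\label{sec:conv}

In this section $\theta=0$. Let $\mathcal C_N(v,v')=\sum_{n<N}P_n(iv)P_n(iv')$. Strong asymptotics for the Freud polynomials were obtained in \cite{KM}. We only need the following limit, which we prove directly.

\begin{lemma}\label{lem:kernel}
For fixed real $v,v'\neq0$,
\[
\lim_{N\to\infty}\frac{\mathcal C_N(v,v')}{(2N)^{|v|+|v'|}}=\begin{cases}\dfrac{(e/|v|)^{|v|}(e/|v'|)^{|v'|}}{2\pi(|v|+|v'|)},&vv'<0,\\[2mm]0,&vv'>0.\end{cases}
\]
\end{lemma}

\begin{proof}
Identify $L^2(\rho\,dy)$ with $\ell^2$ through the basis $p_n$. Multiplication by $y$ becomes the self-adjoint Jacobi operator $(Jf)_n=\frac12\big((n+1)f_{n+1}+nf_{n-1}\big)$. Let $\Pi_N$ be the projection onto the first $N$ coordinates. The Gram matrix of $p_0,\dots,p_{N-1}$ with respect to $w$ is $T_N=\Pi_N\sigma(J)\Pi_N$, and $T_N\ge I$ on the range of $\Pi_N$. Therefore
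\begin{equation}\label{CT}
\mathcal C_N(v,v')=\mathbf p(iv)^{\mathsf T}\,T_N^{-1}\,\mathbf p(iv'),\qquad\mathbf p=(p_0,\dots,p_{N-1})^{\mathsf T}.
\end{equation}

Define contractions $\iota_N:L^2(0,\infty)\to\ell^2$ by $(\iota_Nf)_n=i^n\sqrt N\int_{n/N}^{(n+1)/N}f(x)\,dx$. Then $\Pi_N\iota_N=\iota_N1_{(0,1)}$. Approximating by smooth functions, we see that
\begin{equation}\label{pair}
\sum_n\overline{(\iota_Nf)_n}\,(\iota_Ng)_n\to\int\bar fg,\qquad\sum_n(\iota_Nf)_n(\iota_Ng)_n\to0,
\end{equation}
the second sum being alternating.

Let $D=i(x\partial_x+\frac12)$. For $f\in C_c^\infty(0,\infty)$, Taylor's formula gives $J\iota_Nf-\iota_NDf\to0$. These functions form a core for $D$. Hence
\begin{equation}\label{inter}
\psi(J)\iota_Nf-\iota_N\psi(D)f\to0\qquad\text{for all }f\in L^2(0,\infty)
\end{equation}
when $\psi(y)=(y\pm i)^{-1}$. The functions $\psi\in C_0(\R)$ which satisfy \eqref{inter} form a closed algebra. By the Stone--Weierstrass theorem, \eqref{inter} holds for $\psi=\sigma-1$. Let $T\ge I$ be the compression of $\sigma(D)$ to $L^2(0,1)$. We conclude that $T_N\iota_Nf-\iota_NTf\to0$, and so
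\begin{equation}\label{inv}
T_N^{-1}\iota_Nf-\iota_NT^{-1}f\to0,\qquad f\in L^2(0,1).
\end{equation}

For $v>0$, Darboux's method applied to \eqref{gen} gives $p_n(iv)\sim i^n2^vn^{v-1/2}/\Gamma(v+\frac12)$. With $f_v(x)=x^{v-1/2}1_{(0,1)}(x)$, it follows that
\begin{equation}\label{vec}
(2N)^{-v}\,\Gamma(v+\tfrac12)\,\mathbf p(iv)-\iota_Nf_v\to0\quad\text{in }\ell^2.
\end{equation}

It remains to compute $\langle T^{-1}f_v,f_{v'}\rangle$. The unitary change of variable $x=e^{-u}$ maps $f_v$ to $e_v$ and $D$ to $-i\partial_u$. The Fourier transform then maps $T$ to the Toeplitz operator $\mathcal T_\sigma$ on the Hardy space of the upper half-plane, and $e_v$ to the reproducing kernel at $iv$. Define $S$ on the closed upper half-plane by
\[
S(iv)=\frac{\sqrt{2\pi}\,(v/e)^v}{\Gamma(v+\frac12)},\qquad\Re v\ge0 .
\]
This function is continuous, is analytic in the interior, and has no zeros. It tends to $1$ at infinity by Stirling's formula. On the real line, $|S(y)|^2=2e^{-\pi|y|}\cosh\pi y=\sigma(y)$. Thus $\mathcal T_\sigma^{-1}=\mathcal T_{1/S}\mathcal T_{1/S}^*$. Reproducing kernels are eigenvectors of $\mathcal T_{1/S}^*$, so
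\[
\langle T^{-1}f_v,f_{v'}\rangle=\frac1{S(iv)S(iv')(v+v')},\qquad v,v'>0 .
\]
The lemma follows on inserting \eqref{vec}, \eqref{inv} and \eqref{pair} into \eqref{CT}, and using $\mathbf p(-iv)=\overline{\mathbf p(iv)}$.
\end{proof}

Fix a real $\xi$. The Fredholm expansion of \eqref{E} is
\[
R_N=\sum_{n\ge0}\frac1{n!}\int_{\R^n}\det[\mathcal C_N(v_j,v_k)]_1^n\prod_{j=1}^n\nu(v_j)\,dv_j .
\]
By Gram's inequality, the determinant has modulus at most $\prod_j\Sigma_N(iv_j)$. So \eqref{major} allows us to pass to the limit by dominated convergence. We have $(2N)^{2|v|}\nu(v)\to2e^{-\xi|v|}\sin\pi|v|$. By Lemma \ref{lem:kernel}, the limit of $R_N$ is
\[
\sum_{n\ge0}\frac1{n!}\int_{\R^n}\det\Big[\frac{1_{v_jv_k<0}}{|v_j|+|v_k|}\Big]_1^n\prod_{j=1}^nm_\xi(|v_j|)\,dv_j .
\]
By \eqref{K} and $\langle e_v,e_{v'}\rangle=1/(v+v')$, this is the expansion of $\det\left(\begin{smallmatrix}I&K_\xi\\K_\xi&I\end{smallmatrix}\right)=\det(I-K_\xi^2)$. We have shown that
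\begin{equation}\label{theta0}
\lim_{N\to\infty}R_N(\La)=\Phi(\xi),\qquad\xi\in\R,\quad\theta=0 .
\end{equation}

\section{Asymptotics of $\Phi$. Proof of Theorems \ref{thm:limit}, \ref{thm:tails} and \ref{thm:uniform}}\label{sec:main}

In this section and the next we assume Proposition \ref{prop:Hankel}. We first study $\D(s)$ for large $s$. Complex values of $s$ will be needed for the zeros.

\begin{lemma}\label{lem:D}
The function $\D$ extends analytically to $\Im s>0$. Let $s\to\infty$ along the positive axis, or in the sector $\frac\pi4\le\arg s\le\frac{3\pi}4$ in such a way that $e^{-2s}/s$ stays bounded. Then
\begin{equation}\label{Dlarge}
\D(s)=1-\frac{e^{-2s}}{2\pi^2s}\big(1+O(|s|^{-1})\big).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le\phi\le\pi/2$, let $\Gamma_\phi$ be the curve $x(u)=2\operatorname{arsinh}(e^{-i\phi/2}u)$, $u\in\R$. On this curve,
\[
\cosh x=1+2e^{-i\phi}u^2,\qquad\tan\frac{\Im x}2=-\tan\frac\phi2\,\tanh\frac{\Re x}2,\qquad\Big|\frac{dx}{du}\Big|\le2 .
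\]
So every point $x$ of these curves satisfies $|\Im x|<\pi/2$, $|\Im x|\le|\Re x|$ and $\Re x\,\Im x\le0$. For two such points, $|\Im(x-x')|<\pi$, and $|\Im(x-x')|>\pi/2$ forces $|\Re(x-x')|>\pi/2$. Hence $x-x'$ stays away from the poles of $g_1$ and $g_2$. Both functions are bounded on the set of these differences, and $g_k(x-x')=g_k(0)+O(|x-x'|^2)$ there.

For $0<\arg s<\pi/2$ we can therefore move all the contours in \eqref{D} from $\Gamma_0=\R$ to $\Gamma_{\pi/2}$. By \eqref{Had}, the new series is analytic in $\Im s>0$.

Now take $\phi=0$ if $s>0$, and $\phi=\pi/2$ in the sector. Put $f(u)=\exp(-se^{-i\phi}u^2)(dx/du)^{1/2}$. By \eqref{CB}, $\D(s)=\det(I-e^{-2s}X_1X_2)$, where $X_k$ has the kernel $f(u)g_k(x(u)-x(u'))f(u')$. Estimating Gaussian integrals, we find
\[
\|f\|^2=O(|s|^{-1/2}),\qquad\|X_k-g_k(0)f\otimes f\|_2=O(|s|^{-3/2}),\qquad\int f^2du=\sqrt{\frac{2\pi}s}\,\big(1+O(|s|^{-1})\big).
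\]
Thus $e^{-2s}X_1X_2$ differs by $O(|e^{-2s}s^{-2}|)$ in trace norm from an operator of rank one with trace $e^{-2s}g_1(0)g_2(0)(\int f^2)^2$. Both operators have trace norm $O(|e^{-2s}/s|)$. Since $g_1(0)g_2(0)=1/(4\pi^3)$, \eqref{Dlarge} follows from \eqref{detbounds}.
\end{proof}

We now insert Proposition \ref{prop:Hankel} into the ratio $R_N$. By the product formula for $\vartheta_1$,
\[
\frac{\vartheta_1'(0)}{\vartheta_1(\omega)}=\frac1{\cos\theta}\prod_{j\ge1}\frac{(1-q^{2j})^2}{1+2q^{2j}\cos2\theta+q^{4j}}=\frac{\exp\big(-4q^2\cos^2\theta+O(q^4)\big)}{\cos\theta},\qquad q\to0 .
\]
Let $\xi\ge-M$ be real. Then $q=O(1/N)$ and $\gamma=O(1/\log N)$. Moreover $4N^2q^2\cos^2\theta=e^{-\xi}$, $\vartheta_4(N\omega)=1+O(q)$, and $\eta^{-1}=e^{\xi/24}(2N\cos\theta)^{1/12}(1+O(q^2))$. Set
\[
\lambda_N(\theta)=\frac{e^{\zeta'(-1)}(2\cos\theta)^{N^2}H_N(\infty)}{(2N\cos\theta)^{1/12}\,G_N}.
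\]
Then \eqref{exact} becomes
\begin{equation}\label{master}
\lambda_N(\theta)R_N(\La)=\exp\Big(-e^{-\xi}+\frac\xi{24}+\zeta'(-1)\Big)\D_N(\La)\Big(1+O\Big(\frac1{\log N}\Big)\Big),
\end{equation}
uniformly for $\xi\ge-M$.

\medskip\noindent
\emph{Proof of Theorem \ref{thm:tails}.} Take $\theta=0$ and fix $\xi$. By \eqref{CKM}, $\lambda_N(0)\to1$, and by \eqref{theta0}, $R_N\to\Phi(\xi)$. By Proposition \ref{prop:Hankel}(a), $\D_N\to\D(s)>0$. So \eqref{master} gives \eqref{dual}. Together with Lemma \ref{lem:D}, this proves \eqref{left}.

As $\xi\to+\infty$, \eqref{K} gives $\|K_\xi\|_1=O(1/\xi)$, and hence $\Phi(\xi)=1-\Tr K_\xi^2+O(\xi^{-4})$. Uniformly in $v>0$, we have $m_\xi(v)=ve^{-\xi v}\big(1+O(v+v|\log v|)\big)$. In the variables $r=v+v'$ and $u=v/r$,
\[
\Tr K_\xi^2=\iint\frac{m_\xi(v)m_\xi(v')}{(v+v')^2}\,dv\,dv'=\int_0^\infty re^{-\xi r}dr\int_0^1u(1-u)\,du+O\Big(\frac{\log\xi}{\xi^3}\Big).
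\]
This proves \eqref{right}. \qed

\medskip\noindent
\emph{Proof of Theorem \ref{thm:limit}.} By \eqref{master}, \eqref{dual} and Proposition \ref{prop:Hankel}(a), we have $\lambda_N(\theta)R_N\to\Phi(\xi)$ for each real $\xi$, uniformly in $\theta$. Proposition \ref{prop:bounds}(c) and \eqref{right} then give
\[
\limsup_{N\to\infty}\ \sup_{|\theta|\le\theta_0}|\lambda_N(\theta)-1|=O(1/\xi),\qquad \xi\to+\infty .
\]
The left side does not depend on $\xi$, so $\lambda_N(\theta)\to1$ uniformly. (This agrees with the dependence on $\theta$ found in \cite{BB}.) Hence $R_N\to\Phi(\xi)$ for real $\xi$, along any sequence $\theta=\theta_N$ in $[-\theta_0,\theta_0]$. The theorem now follows from Vitali's theorem and the last statement of Proposition \ref{prop:bounds}. \qed

\medskip\noindent
\emph{Proof of Theorem \ref{thm:uniform}.} By \eqref{IK} and \eqref{exact}, we must show that $\D_N(\La)/\D(s)\to1$ uniformly. Fix a large $M$. The function $\D$ is continuous and positive and tends to $1$ at infinity. So for $\xi\le M$, Proposition \ref{prop:Hankel}(a) gives $\D_N/\D=1+O(\log^{-2}N)$. For $\xi\ge M$, \eqref{master} and \eqref{dual} give
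\[
\frac{\D_N(\La)}{\D(s)}=\frac{\lambda_N(\theta)R_N(\La)}{\Phi(\xi)}(1+o(1))=1+O(1/M)+o(1),
\]
where we used Proposition \ref{prop:bounds}(c) and \eqref{right}. Let $N\to\infty$ and then $M\to\infty$. \qed

\section{Location of the zeros. Proof of Theorem \ref{thm:zeros} and Corollary \ref{cor:ASM}}\label{sec:zeros}

Since $\Phi\not\equiv0$, part (b) of Theorem \ref{thm:zeros} follows from Theorem \ref{thm:limit} and Hurwitz's theorem.

By part (b) and Proposition \ref{prop:bounds}(a),(c), $\Phi$ has no zeros with $|\Im\xi|>2\pi$ or $\Re\xi>\xi_0$. By \eqref{dual}, it has no real zeros. The identity in \eqref{dual} extends analytically to $0\le\arg s<\pi$. Let $s_j^0$ denote the right side of \eqref{sj} without the error term. Then $e^{-2s_j^0}=2\pi^3ij\sim2\pi^2s_j^0$. By Lemma \ref{lem:D},
\[
\D(s_j^0+z)\to1-e^{-2z},\qquad j\to\infty,
\]
locally uniformly in $z$. So $\D$ has a simple zero at $s_j^0+o(1)$. This proves (c).

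In part (a), the two upper bounds are Proposition \ref{prop:bounds}(a),(c). For the lower bound, consider a zero with $|\Im\La|\le1$. If $\La_1$ is large, Proposition \ref{prop:Hankel}(b) shows that $|s|$ is bounded at this zero. Thus $-M\le\Re\xi\le\xi_0$ for some fixed $M$. Choose $\delta\in(0,1)$ such that $\Phi$ has no zeros in the rectangle $-M\le\Re\xi\le\xi_0$, $|\Im\xi|\le\delta$. By Theorem \ref{thm:limit}, there is $N_0$ such that $R_N$ has no zeros in this rectangle for $N\ge N_0$. The values $N<N_0$ are excluded by taking $\La_1>2\log2N_0+\xi_0+2\pi$. Since $\Im\xi=\Im\La$, this proves (a). \qed

\medskip
To prove Corollary \ref{cor:ASM}, take $\theta=0$. Each $x\ne4$ close to $4$ can be written as
\[
x=4+f(\La),\qquad f(\La)=4\sinh^2\frac{\pi^2}\La=\frac{4\pi^4}{\La^2}\big(1+O(\La^{-2})\big),
\]
with $|\La|$ large and $\Re\La\ge0$. At a zero of $A_N$ we have $\delta\le|\Im\La|\le2\pi$. The function $f$ is real on the real axis, and $f'(\La)\sim-8\pi^4\La^{-3}$. Therefore, as $\La\to\infty$ in this strip, $\Re f>0$ and
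\[
\frac{|\Im f|}{(\Re f)^{3/2}}=\frac{|\Im\La|}{\pi^2}(1+o(1)),\qquad2\pi^2|f|^{-1/2}=\Re\La+O(|\La|^{-1}).
\]
Since $2/\pi<1$, the first relation gives the cusp.

Let $\xi^*$ be the common real part of the points of $\mathcal Z$. By Theorem \ref{thm:zeros}(b), $A_N$ has a zero with $\Re\xi=\xi^*+o(1)$. By the second relation, the nearest zero $x_N$ has $\Re\xi\ge\xi^*-o(1)$. Its parameter $\xi$ therefore stays in a compact set and can accumulate only at points of $\mathcal Z$. Expanding $f(2\log2N+\xi)$ completes the proof. \qed

\section{Hankel determinant on the lattice. Proof of Proposition \ref{prop:Hankel}}\label{sec:Hankel}

\subsection{Passing to the holes}

Let $\La>0$. Denote by $H_N^0$ the Hankel determinant of the weight $h\rho(y)e^{2\theta y}$ on $h\Z$. We check in Appendix \ref{app} that
\begin{equation}\label{elliptic}
H_N^0=G_N\Big(\frac{\vartheta_1'(0)}{2\vartheta_1(\omega)}\Big)^{N^2}\frac{\vartheta_4(N\omega)}{\vartheta_4(0)},\qquad\prod_{y\in h\Z}\sigma(y)=\frac{e^{\gamma/3}\vartheta_4(0)}\eta .
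\end{equation}
In $\ell^2(h\Z)$, let $P$ be the orthogonal projection onto the span of the functions $y^je^{\theta y}\rho(y)^{1/2}$, $0\le j<N$, and let $Q=I-P$. Multiplication by $\sigma-1$ is a trace class operator, so
\[
\frac{H_N(\La)}{H_N^0}=\det\big(I+(\sigma-1)P\big)=\det\big(\sigma-(\sigma-1)Q\big)=\det\big(I-(1-\sigma^{-1})Q\big)\prod_{y\in h\Z}\sigma(y).
\]
Since $1-\sigma^{-1}=e^{-\pi|y|}\rho$, comparison with \eqref{exact} gives
\begin{equation}\label{holes}
\D_N=\det\big(I-Q(1-\sigma^{-1})Q\big)=\det\big(I-e^{-\pi|y|}\rho^{1/2}Q\rho^{1/2}\big).
\end{equation}

\subsection{An exact formula}

We compute $Q$ by means of the Hardy spaces of an annulus, cf.\ \cite{Sa}. For $\alpha\in\R$, let $\mathcal H_\alpha$ be the space of analytic functions $G$ in the strip $|\Im x|<\pi/2$ such that $G(x+\La)=e^{-i\alpha\La}G(x)$ and
\[
\|G\|^2=\lim_{u\uparrow\pi/2}\ \sum_\pm\int_{\mathcal I}|G(x\pm iu)|^2dx<\infty,\qquad\mathcal I=[-\La/2,\La/2].
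\]
Define the unitary map $\mathcal F_\alpha:\ell^2(\alpha+h\Z)\to L^2(\mathcal I)$ by
\[
(\mathcal F_\alpha f)(x)=\La^{-1/2}\sum_yf(y)e^{-i(x+\La/2)y}.
\]
Let $U_\alpha f$ be the analytic extension of $\mathcal F_\alpha\rho^{1/2}f$ to the strip. Since $\rho(y)(e^{\pi y}+e^{-\pi y})=1$, Parseval's identity shows that $U_\alpha$ is a unitary map onto $\mathcal H_\alpha$. By the definition of $P$, a sequence $f$ lies in the range of $Q$ if and only if $U_0f$ vanishes to order at least $N$ at $x=i\theta-\La/2$.

The function which removes this zero is the Blaschke product
\begin{equation}\label{B}
B(x)=\prod_{j\ge0}\beta_\theta\big((j+\tfrac12)\La+x\big)\,\beta_{-\theta}\big((j+\tfrac12)\La-x\big),\qquad\beta_\theta(z)=\frac{1-e^{i\theta-z}}{1+e^{-i\theta-z}}.
\end{equation}
A direct calculation gives
\begin{equation}\label{beta}
\beta_{-\theta}(-z)=e^{-2i\omega}\beta_\theta(z),\qquad1-|\beta_\theta(z)|^2=\frac{2\cos\theta\,\cos\Im z}{\cosh\Re z+\cos(\Im z+\theta)}.
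\end{equation}
The function $B$ is analytic in a neighbourhood of the closed strip. Its zeros there are simple and lie at the points of $i\theta-\La/2+\La\Z$. By \eqref{beta}, $|B|=1$ on the boundary of the strip and $B(x+\La)=e^{-2i\omega}B(x)$. For real $x$ we have $\overline{B(x)}=B(-x)$.

Take $\alpha=-2N\omega/\La$. Then multiplication by $B^N$ maps $\mathcal H_\alpha$ isometrically onto the subspace of functions in $\mathcal H_0$ which vanish to order at least $N$ at $i\theta-\La/2$. Hence $V=U_0^{-1}B^NU_\alpha$ is an isometry with $VV^*=Q$. Restricting to real $x$ gives $\mathcal F_0\rho^{1/2}V=B^N\mathcal F_\alpha\rho^{1/2}$. So \eqref{holes} becomes
\begin{equation}\label{BO}
\D_N=\det\Big(I-\big(\mathcal F_0e^{-\pi|y|}\mathcal F_0^*\big)\,B^N\,\big(\mathcal F_\alpha\rho\,\mathcal F_\alpha^*\big)\,\overline B^{\,N}\Big)_{L^2(\mathcal I)}.
\end{equation}
We have $g_1(x)=\frac1{2\pi}\int e^{-\pi|y|-ixy}dy$ and $g_2(x)=\frac1{2\pi}\int\rho(y)e^{-ixy}dy$. By Poisson summation, the two operators in brackets have the kernels $g_1^\La(x-x')$ and $g_2^\La(x-x')$, where
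\[
g_1^\La(x)=\sum_{j\in\Z}g_1(x+j\La),\qquad g_2^\La(x)=\sum_{j\in\Z}e^{-2ijN\omega}g_2(x+j\La).
\]
Applying \eqref{CB}, we arrive at the exact formula
\begin{equation}\label{DN}
\D_N(\La)=\sum_{n\ge0}\frac{(-1)^n}{n!^2}\int_{\mathcal I^{2n}}\det\big[g_1^\La(x_j-x_k')\big]_1^n\det\big[g_2^\La(x_j-x_k')\big]_1^n\prod_{j=1}^nB(x_j)^NB(-x_j')^N\,dx_j\,dx_j'.
\end{equation}

This formula remains true for $\Re\La>0$, with $\mathcal I$ the straight segment from $-\La/2$ to $\La/2$. Indeed, write each integration variable as $r\La$ with $|r|\le\frac12$. Then $g_1$, $g_2$ and $\beta_{\pm\theta}$ are evaluated only at real multiples of $\La$, while their poles are nonzero imaginary numbers. So each term is analytic in $\La$, and by \eqref{Had} the series converges locally uniformly.

\subsection{Asymptotic estimates}

By \eqref{beta},
\begin{equation}\label{betabound}
|\beta_{\pm\theta}(z)|\le\exp\big(-\tfrac12\cos\theta\,\cos(\Im z)\,e^{-\Re z}\big)\le1,\qquad\Re z\ge0,\quad|\Im z|\le\pi/2 .
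\end{equation}
We also have
\begin{equation}\label{betaexp}
\log\beta_{\pm\theta}(z)=-2\cos\theta\,e^{-z}+O(e^{-2\Re z}),\qquad\Re z\ge1 .
\end{equation}

\medskip\noindent
\emph{Proof of (a).} Let $\La\ge\La_0$ be real. The kernels $g_k^\La$ are uniformly bounded. We apply the first inequality of \eqref{betabound} to the factor of \eqref{B} with argument $\La/2-|x|$, and bound the other factors by $1$. This gives
\begin{equation}\label{Bbound}
|B(x)|^N\le\exp\big(-\tfrac s8e^{|x|}\big),\qquad x\in\mathcal I .
\end{equation}
If $\La\le\log N$, then $s\ge4\sqrt N\cos\theta$. By \eqref{Had}, both $\D_N$ and $\D(s)$ are then $1+O(e^{-s/4})$, which is more than we need.

It remains to show that $\D_N-\D(s)=O(\La^{-2})$ for large $\La$ and $s\ge s_0$. For $|x|\le\La/4$, \eqref{betaexp} gives
\[
N\log B(x)=-s\cosh x\,\big(1+O(e^{-\La/4})\big).
\]
For $|x|>\La/4$ we use \eqref{Bbound}. Together these yield
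\begin{equation}\label{Bapprox}
\big|1_{\mathcal I}(x)B(x)^N-e^{-s\cosh x}\big|\le C\La^{-2}\exp\big(-\tfrac{s_0}{16}e^{|x|}\big),\qquad x\in\R .
\end{equation}
Write $\langle x\rangle=1+x^2$. For $k=1,2$ and all real $x,x'$, we claim that
\begin{equation}\label{gapprox}
\big|1_{\mathcal I}(x)1_{\mathcal I}(x')g_k^\La(x-x')-g_k(x-x')\big|\le C\La^{-2}\langle x\rangle\langle x'\rangle .
\end{equation}
If $|x|,|x'|\le\La/4$, the terms of $g_k^\La$ with $j\ne0$ add up to $O(\La^{-2})$. Otherwise the left side is bounded and $\langle x\rangle\langle x'\rangle\ge\La^2/16$. This proves the claim.

Now consider the kernels
\[
X_N(x,x')=\frac{g_1^\La(x-x')}{\langle x\rangle^2\langle x'\rangle^2},\qquad Y_N(x,x')=\langle x\rangle^2B(x)^Ng_2^\La(x-x')B(-x')^N\langle x'\rangle^2,
\]
extended by zero outside $\mathcal I^2$. Define $X$ and $Y$ on $\R^2$ in the same way, with $g_k$ and $e^{-s\cosh x}$ in place of $g_k^\La$ and $B(x)^N$. By \eqref{CB}, $\D_N=\det(I-X_NY_N)$ and $\D(s)=\det(I-XY)$. The norms $\|X\|_2$ and $\|Y\|_2$ are bounded for $s\ge s_0$. By \eqref{Bapprox} and \eqref{gapprox},
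\[
\|X_N-X\|_2+\|Y_N-Y\|_2=O(\La^{-2}).
\]
The required estimate follows from \eqref{detbounds}.

To prove positivity, note that $0\le Q(1-\sigma^{-1})Q\le\frac12$. By the computation leading to \eqref{BO}, this operator has trace $\Tr X_NY_N$. So \eqref{holes} gives $\D_N\ge\exp(-2\Tr X_NY_N)$. Letting $N\to\infty$ with $s$ fixed, we obtain $\D(s)\ge\exp(-2\Tr XY)>0$.

\medskip\noindent
\emph{Proof of (b).} Let $|\Im\La|\le\pi-\varepsilon$ with $\Re\La$ large, and let $x=r\La$ with $|r|\le\frac12$. The factors of \eqref{B} have arguments $\lambda\La$, where $\lambda=j+\frac12\pm r\ge0$. Put $\lambda_0=\frac\pi{2(\pi-\varepsilon)}>\frac12$.

By \eqref{betabound}, the factors with $\lambda\le\lambda_0$ have modulus at most $1$. The one with $\lambda=\frac12-|r|$ has modulus at most $\exp\big(-\frac12\cos\theta\,\sin(\varepsilon/2)\,|q|e^{|\Re x|}\big)$. By \eqref{betaexp}, the factors with $\lambda>\lambda_0$ contribute $O(e^{-\lambda_0\Re\La})=o(|q|)$ to $\log|B|$. Hence, for some $c_1>0$ and all sufficiently large $\Re\La$,
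\[
|B(x)|^N\le\exp\big(-c_1|s|e^{|\Re x|}\big),\qquad x\in\mathcal I .
\]
For $|s|\ge1$ this gives $\int_{\mathcal I}|B|^N|dx|=O(e^{-c_1|s|})$. Since $\arg\La$ is small, the kernels $g_k^\La$ are uniformly bounded on the line $\La\R$. Part (b) now follows from \eqref{DN} and \eqref{Had}. \qed

\appendix
\section{Derivation of \eqref{elliptic}}\label{app}

The first formula is essentially classical. For $\theta=0$ the weight belongs to the Stieltjes--Carlitz polynomials \cite{Ca}, and the theta function solution of the Toda equation used below appears in \cite{ZJ}. By Poisson summation,
\[
2h\sum_{y\in h\Z}\rho(y)e^{2\theta y}=\sum_{j\in\Z}\frac1{\sin(\omega+ij\La/2)}=\frac{\vartheta_1'(0)\vartheta_4(\omega)}{\vartheta_4(0)\vartheta_1(\omega)}=:f(\omega).
\]
The second equality follows from Liouville's theorem, since both sides have period $i\La/2$, change sign under $\omega\mapsto\omega+\pi$, and have the same simple poles and residues.

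The determinants $\tau_N=2^{N^2}H_N^0=\det[f^{(j+k)}]_{j,k=0}^{N-1}$ are determined by $\tau_0=1$, $\tau_1=f$ and Sylvester's identity $\tau_{N+1}\tau_{N-1}=\tau_N^2(\log\tau_N)''$. The functions
\[
G_N\Big(\frac{\vartheta_1'(0)}{\vartheta_1(\omega)}\Big)^{N^2}\frac{\vartheta_4(N\omega)}{\vartheta_4(0)}
\]
have the same initial values. They satisfy the same recursion, because $G_{N+1}G_{N-1}=N^2G_N^2$ and
\[
(\log\vartheta_4)''(z)-(\log\vartheta_1)''(\omega)=\frac{\vartheta_1'(0)^2\,\vartheta_4(z+\omega)\vartheta_4(z-\omega)}{\vartheta_1(\omega)^2\,\vartheta_4(z)^2}
\]
at $z=N\omega$. The last identity is the standard factorisation of a difference of two values of the Weierstrass function $\wp$.

For the second formula, write $\eta=\eta(\tau)$ with $\tau=i\La/(2\pi)$, so that $e^{-2\pi i/\tau}=e^{-4\gamma}$. We use $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ and $\vartheta_4(0)=\eta(\tau/2)^2/\eta(\tau)$ to get
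\[
\prod_{y\in h\Z}\sigma(y)=2\prod_{l\ge1}(1+e^{-4\gamma l})^2=2e^{\gamma/3}\frac{\eta(-2/\tau)^2}{\eta(-1/\tau)^2}=e^{\gamma/3}\frac{\eta(\tau/2)^2}{\eta(\tau)^2}=\frac{e^{\gamma/3}\vartheta_4(0)}{\eta}.
\]

\end{document}
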